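\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Fully localized two-dimensional rogue waves on nonzero backgrounds in the $(2+1)$-dimensional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $(2+1)$-dimensional Korteweg-de Vries equation, rogue waves on a nonzero constant background are constructed in which both fields return to the background in every direction of space-time. They are obtained in elementary functions from the Moutard transformation and decay like the inverse of the space-time distance. The fundamental wave can have any height. The wave of order $N$ can have $N$ crests of prescribed heights near prescribed well-separated points. A second family is rapidly decreasing in space. Furthermore, the space-time decay exponent is proved to be optimal. Finally, deformed rogue waves are considered on a bounded background $\phi(y)$ with finitely many zeros. Fully localized ones exist if and only if $\phi$ is non-integrable at both ends. This explains the line rogue wave that accompanies the known deformed rogue waves on a soliton plane.
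\end{abstract}

\section{Introduction}

A rogue wave (RW) is a large, short-lived disturbance that rises from a quiet background and sinks back into it \cite{AAT}. Its standard model in one space dimension is the Peregrine soliton \cite{Per}, which tends to a nonzero uniform state in all directions of the $(x,t)$-plane. In two space dimensions this property is hard to keep. Line RWs have infinitely long crests \cite{OY}. Two-dimensional [2D] RWs have been found on a zero background \cite{Guo}, on line solitons \cite{RFH,Ust}, and in the company of lumps that do not disappear \cite{YY}.

This leaves a basic question. Can an exact 2D RW stand on a nonzero constant background, with all of its fields localized in $x$, $y$ and $t$? If so, how high can it be, and how fast can it decay?

We answer these questions for the 2D Korteweg-de Vries [KdV] equation
\begin{equation}\label{kdv}
U_t+U_{xxx}-3(UV)_x=0,\qquad U_x=V_y,
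\end{equation}
of Boiti, Leon, Manna and Pempinelli \cite{BLMP}, also known as the asymmetric Nizhnik-Novikov-Veselov equation. Every pair $(U,V)=(\phi(y),0)$ is a solution. Write
\[
P=(x,y,t),\qquad \rho=(1+x^2+y^2+t^2)^{1/2}.
\]
A smooth real solution on $\R^3$ will be called a \emph{fully localized RW} on the background $\phi$ if
\[
U\not\equiv\phi\qquad\text{and}\qquad |U-\phi|+|V|\to0\quad\text{as }\rho\to\infty .
\]

The closest earlier result for \eqref{kdv} is due to Cao, Hu, Cheng and He \cite{CHCH}. They constructed deformed 2D RWs containing an arbitrary function $\Phi(y)$, with $\phi=\Phi'$. For $\Phi=\sech y$ the field $U-\phi$ is localized in space and time. However, the background is then a soliton plane, and $V$ contains a line RW. In fact, for every $\Phi$, the field $V$ of their fundamental solution with parameters $a,b$ equals $-4b^2/(a(a^2+b^2))$ along the whole unbounded curve
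\[
x=-2a\Phi(y),\qquad t=(a^2+b^2)\Phi(y)/3 .
\]
Further solutions made of lumps and line solitons are given in \cite{GHM}, and short-lived excitations on the zero background in \cite{TLZ,Zhang}. For the related Novikov-Veselov equation at nonzero energy, decay in time is known under assumptions on the scattering data \cite{KN,Kaz}. To our knowledge, no fully localized RW of \eqref{kdv} on a nonzero background has been reported.

In this paper the following is proved.
\begin{itemize}
\item[(i)] On the background $U=1$ there are fully localized RWs in elementary functions, of every order and with arbitrary heights, for which $|U-1|+|V|=O(\rho^{-1})$. There are also such RWs, given by quadratures, that are rapidly decreasing in $(x,y)$.
\item[(ii)] Among bounded solutions with bounded derivatives, the rate $\rho^{-1}$ cannot be replaced by $\rho^{-1-\varepsilon}$, even for $U$ alone.
\item[(iii)] For a bounded $\phi$ with finitely many zeros, fully localized deformed RWs exist exactly when $\phi$ is non-integrable at both ends.
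\end{itemize}
The construction adapts an idea of Novikov, Taimanov and Tsarev \cite{NTT}. They applied two Moutard transformations to spectral derivatives of plane waves and obtained static planar potentials of von Neumann-Wigner type. Here three wave numbers are combined so that the leading part of the tau function is positive definite in space and time together.

Section \ref{s2} sets up the Moutard transformation. Section \ref{s3} contains the RW solutions, and section \ref{s4} proves (ii) and (iii). Section \ref{s5} is a summary. Throughout, $\partial^\alpha$ is a derivative in $x,y,t$, and $c,C$ are positive constants that may change from line to line.

\section{Moutard transformation and associated Lax pair}\label{s2}

Equation \eqref{kdv} has the Lax pair \cite{BLMP}
\begin{equation}\label{lax}
\chi_{xy}=U\chi,\qquad \chi_t+\chi_{xxx}=3V\chi_x .
\end{equation}
Indeed, suppose $U_x=V_y$. Applying $\partial_x\partial_y$ to the second equation and using both equations gives
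\begin{equation}\label{comp}
\big(U_t+U_{xxx}-3(UV)_x\big)\chi=0 .
\end{equation}
A solution of \eqref{lax} with $U=1$, $V=0$ is called a \emph{seed}. A \emph{potential} of two seeds $f,g$ is any function $\omega=\omega(f,g)$ with
\begin{equation}\label{pot}
\begin{aligned}
\omega_x&=f_xg-fg_x,\qquad \omega_y=fg_y-f_yg,\\
\omega_t&=fg_{xxx}-f_{xxx}g+2(f_{xx}g_x-f_xg_{xx}).
\end{aligned}
\end{equation}
The next lemma is the Pfaffian form of the iterated Moutard transformation \cite{AN,Ohta}. A short proof is included to fix all signs.

\begin{lemma}\label{pf}
Let $\Psi\not\equiv0$ be a column of $2N$ real-analytic seeds. Let $\Omega$ be a real skew-symmetric matrix whose $(i,j)$ entry is a potential of the $i$-th and $j$-th seeds. If $\tau=\Pf\Omega>0$ on $\R^3$, then
\begin{equation}\label{UV}
U=1-2(\ln\tau)_{xy},\qquad V=-2(\ln\tau)_{xx}
\end{equation}
is a real-analytic solution of \eqref{kdv}.
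\end{lemma}

\begin{proof}
Put $\Psi_n=\partial_x^n\Psi$ for $n\ge0$ and $\Psi_{-1}=\Psi_y$. Define
\[
\chi_n=\Omega^{-1}\Psi_n,\qquad s_{ij}=\Psi_i^T\chi_j=-s_{ji},\qquad a=s_{01},\qquad b=s_{02}.
\]
Then $(\ln\tau)_x=\frac12\operatorname{tr}(\Omega^{-1}\Omega_x)=a$, so $U=1-2a_y$ and $V=-2a_x$. From \eqref{pot},
\[
\begin{aligned}
\partial_x\chi_n&=\chi_{n+1}-s_{0n}\chi_1+s_{1n}\chi_0 &&(n\ge0),\\
\partial_y\chi_n&=\chi_{n-1}-s_{-1,n}\chi_0+s_{0n}\chi_{-1} &&(n=0,1),\\
\partial_t\chi_0&=-\chi_3+2a\chi_2-2b\chi_1+s_{03}\chi_0 .
\end{aligned}
\]
Hence $a_x=b-a^2$, $b_x=s_{12}+s_{03}-ab$ and $a_y=s_{-1,1}+as_{0,-1}$. It follows that
\[
\begin{aligned}
\partial_x\chi_0&=\chi_1-a\chi_0,\\
\partial_x^2\chi_0&=\chi_2-2a\chi_1+(2a^2-b)\chi_0,\\
\partial_x^3\chi_0&=\chi_3-2a\chi_2+(6a^2-4b)\chi_1+(6ab-6a^3-s_{03})\chi_0 .
\end{aligned}
\]
Therefore $(\partial_t+\partial_x^3)\chi_0=-6a_x\partial_x\chi_0$ and $\partial_x\partial_y\chi_0=(1-2a_y)\chi_0$. So $\chi_0$ solves \eqref{lax}. It is nonzero on a dense set, and \eqref{comp} gives \eqref{kdv}.
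\end{proof}

For real $k\ne0$ let
\begin{equation}\label{theta}
\theta(k)=kx-\frac yk+k^3t,\qquad Z(k)=k\,\partial_k\theta(k)=kx+\frac yk+3k^3t .
\end{equation}
Then $e^{i\theta(k)}$ and its $k$-derivatives are seeds. For $f=e^{i\theta(k)}$ and $g=e^{i\theta(l)}$, the three right-hand sides of \eqref{pot} are $i(k-l)fg$ times $1$, $-1/(kl)$ and $k^2-kl+l^2$. Thus $\frac{k-l}{k+l}fg$ is a potential when $k+l\neq0$. By bilinearity, for distinct $k,l>0$ a potential of $\cos\theta(k)$ and $\cos\theta(l)$ is
\begin{equation}\label{K}
\begin{gathered}
K(k,l)=p\cos\theta(k)\cos\theta(l)+q\sin\theta(k)\sin\theta(l),\\
p=\frac{k^2+l^2}{k^2-l^2},\qquad q=\frac{2kl}{k^2-l^2}.
\end{gathered}
\end{equation}
This remains true if constants are added to the two phases. We note that
\begin{equation}\label{pq}
p^2-q^2=1,\qquad l\,\partial_lp=q^2,\qquad l\,\partial_lq=pq .
\end{equation}

For a single wave number take $f=\cos\theta$ and $g=2k\partial_k\cos\theta=-2Z\sin\theta$. The right-hand sides of \eqref{pot} become $k(2Z+\sin2\theta)$, $(2Z-\sin2\theta)/k$ and $k^3(6Z+\sin2\theta)$. Hence
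\begin{equation}\label{diag}
\omega(\cos\theta,-2Z\sin\theta)=Z^2+\sin^2\theta .
\end{equation}

\section{Fully localized 2D RW of the 2D KdV equation}\label{s3}

\subsection{Fundamental RW solutions}

Fix $0<k_1<k_2<k_3$. Write $\theta_j=\theta(k_j)$ and $Z_j=Z(k_j)$, and let $p_{ij},q_{ij}$ be the values of $p,q$ at $(k,l)=(k_i,k_j)$. Take the seeds
\begin{equation}\label{fg}
f=\sum_{j=1}^3\cos\theta_j,\qquad g=-2\sum_{j=1}^3Z_j\sin\theta_j .
\end{equation}
The terms of $\omega(f,g)$ with equal indices are given by \eqref{diag}, and the others by $2l\partial_lK$. Using \eqref{pq}, we obtain the tau function
\begin{equation}\label{tau1}
\tau=m+G,\qquad G=\sum_{j=1}^3\big(Z_j^2+2A_jZ_j\big)+B,
\end{equation}
where $m$ is a real constant and
\[
\begin{aligned}
A_j&=\sum_{i\ne j}\big(q_{ij}\sin\theta_i\cos\theta_j-p_{ij}\cos\theta_i\sin\theta_j\big),\\
B&=\sum_j\sin^2\theta_j+4\sum_{i<j}q_{ij}\big(q_{ij}\cos\theta_i\cos\theta_j+p_{ij}\sin\theta_i\sin\theta_j\big).
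\end{aligned}
\]
The linear forms $k_jZ_j=y+k_j^2x+3k_j^4t$ are independent, by the Vandermonde determinant. So $Q=Z_1^2+Z_2^2+Z_3^2$ is positive definite on $\R^3$, and
\begin{equation}\label{growth}
G=Q+O(\rho),\qquad \partial^\alpha G=O(\rho)\quad(|\alpha|\ge1).
\end{equation}
In particular $G$ has a minimum, which we denote by $-m_*$.

\begin{theorem}\label{t1}
The solution \eqref{UV}, \eqref{tau1} is nonsingular if and only if $m>m_*$, and
\begin{equation}\label{mstar}
m_*\le\sum_j\Big(\sum_{i\ne j}|p_{ij}|\Big)^2+4\sum_{i<j}p_{ij}q_{ij}.
\end{equation}
For $m>m_*$ it is a fully localized RW on the background $1$, with the following properties.
\begin{itemize}
\item[(i)] $|\partial^\alpha(U-1)|+|\partial^\alpha V|\le C_\alpha/\rho$ for all $\alpha$, locally uniformly in $m$.
\item[(ii)] For large $|t|$, both $\sup_{x,y}|U-1|$ and $\sup_{x,y}|V|$ lie between $c/|t|$ and $C/|t|$.
\item[(iii)] For every $h>1$ there is $m>m_*$ with $\max_{\R^3}U=h$.
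\end{itemize}
\end{theorem}

For example, if $(k_1,k_2,k_3)=(\frac13,1,3)$, the right-hand side of \eqref{mstar} is less than $26$, so every $m\ge26$ gives a RW.

\begin{proof}
Since $|q|<|p|$, we have $|A_j|\le\sum_{i\ne j}|p_{ij}|$ and $B\ge-4\sum_{i<j}p_{ij}q_{ij}$. Together with $Z_j^2+2A_jZ_j\ge-A_j^2$, this gives \eqref{mstar}.

If $m\le m_*$, then $\tau$ has a zero. On the $x$-line through that point $\tau$ is analytic and not identically zero, so $V$ has a double pole. If $m>m_*$, then $\tau\ge c\rho^2$. Lemma \ref{pf} applies, and \eqref{growth} gives (i).

For (ii) only the lower bounds remain. As $\rho\to\infty$,
\begin{equation}\label{far}
U-1=-\frac4Q\sum_jZ_j(A_j)_{xy}+O(\rho^{-2}),\qquad
V=-\frac4Q\sum_jZ_j(A_j)_{xx}+O(\rho^{-2}).
\end{equation}
At $x_0=-3(k_1^2+k_2^2)t$, $y_0=3k_1^2k_2^2t$ we have $Z_1=Z_2=0$ and $Z_3=\gamma t$ with a constant $\gamma\ne0$. On a segment $x_0\le x\le x_0+L$, $y=y_0$ of fixed length, \eqref{far} therefore reads
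\[
U-1=-\frac{4(A_3)_{xy}}{\gamma t}+O(t^{-2}),\qquad V=-\frac{4(A_3)_{xx}}{\gamma t}+O(t^{-2}).
\]
Now
\[
A_3=\frac12\sum_{i=1}^2\big[(q_{i3}-p_{i3})\sin(\theta_i+\theta_3)+(q_{i3}+p_{i3})\sin(\theta_i-\theta_3)\big].
\]
So $(A_3)_{xy}$ and $(A_3)_{xx}$ are sums of four sinusoids in $x$. Their amplitudes are fixed and nonzero, and their frequencies $k_3\pm k_1$, $k_3\pm k_2$ are distinct and positive. The mean square of such a sum over the segment is a positive constant plus $O(1/L)$, uniformly in the phases. Choosing $L$ large proves (ii).

For (iii), write $U_m$ for the solution and put $H(m)=\sup U_m$. Fix $m_0>m_*$. For $m\ge m_0$,
\[
|U_m-1|\le\frac{2|G_{xy}|}{m_0+G}+\frac{2|G_xG_y|}{(m_0+G)^2},
\]
and the right-hand side tends to $0$ as $\rho\to\infty$. On compact sets $U_m$ depends continuously on $m$ and tends uniformly to $1$ as $m\to\infty$. Hence $H$ is continuous and $H(m)\to1$ as $m\to\infty$.

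Next let $G$ attain its minimum at $(x_1,y_1,t_1)$. The set of minimum points is compact. So we can choose $x_2>x_1$ and $y_2>y_1$ such that the other three corners of the rectangle $[x_1,x_2]\times[y_1,y_2]\times\{t_1\}$ are not minimum points. At $t=t_1$,
\begin{equation}\label{rect}
\int_{x_1}^{x_2}\!\!\int_{y_1}^{y_2}(U-1)\,dy\,dx=2\ln\frac{\tau(x_1,y_2)\,\tau(x_2,y_1)}{\tau(x_1,y_1)\,\tau(x_2,y_2)} .
\end{equation}
This tends to $+\infty$ as $m\downarrow m_*$, and so does $H(m)$. Thus $H$ takes every value $h>1$. The supremum is then attained, because $U\to1$ at infinity.
\end{proof}

\subsection{RW solutions with rapid spatial decay}

The tails \eqref{far} decay slowly in space. They can be removed by using a continuous spectrum. Let $\beta_1,\beta_2\in C_c^\infty(0,\infty)$ be real and nonzero, with disjoint supports. The seeds
\[
f=\int\beta_1(k)\cos\theta(k)\,dk,\qquad g=\int\beta_2(l)\cos\theta(l)\,dl
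\]
give the tau function
\begin{equation}\label{tau2}
\tau=m+G,\qquad G=\iint\beta_1(k)\beta_2(l)K(k,l)\,dk\,dl .
\end{equation}
At $y=t=0$, the functions $f$ and $g$ are analytic in $x$, nonzero, and have disjoint Fourier supports. Hence their Wronskian $G_x$ is not identically zero. Replacing $\beta_2$ by $-\beta_2$ if necessary, we may assume that $m_*=-\inf G>0$.

\begin{theorem}\label{t2}
For $m>m_*$, the solution \eqref{UV}, \eqref{tau2} is a fully localized RW with properties (i) and (iii) of Theorem \ref{t1}. Moreover, there is $M>0$ such that for all $\alpha$ and $n$,
\[
|\partial^\alpha(U-1)|+|\partial^\alpha V|\le C_{\alpha,n}\,\rho^{-n}\qquad\text{when }|x|+|y|\ge M|t| .
\]
In particular, $U-1$ and $V$ are Schwartz functions of $(x,y)$ at every time.
\end{theorem}

\begin{proof}
Each $\partial^\alpha G$ is a finite sum of integrals $\iint\beta(k,l)e^{i(\pm\theta(k)\pm\theta(l))}dk\,dl$. Here $\beta$ is smooth, independent of $P$, and supported in $\supp\beta_1\times\supp\beta_2$. The phase is linear in $P$, so $|P|$ is the large parameter and $P/|P|$ ranges over the unit sphere.

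Since $\partial_k\theta=k^{-2}(3tk^4+xk^2+y)$, at a critical point $k^2$ and $l^2$ are two distinct roots of $3ts^2+xs+y$. For $P\ne0$ this forces
\[
t\ne0,\qquad x=-3t(k^2+l^2),\qquad y=3tk^2l^2 .
\]
Both roots are simple. So the Hessian of the phase, which is diagonal, is nondegenerate. If $M$ is large, there is no critical point at all when $|x|+|y|\ge M|t|$.

For an oscillatory integral in two variables with a smooth compactly supported amplitude, nondegenerate critical points give the bound $O(|P|^{-1})$, and absence of critical points gives $O(|P|^{-n})$ for every $n$. Both bounds are uniform over compact sets of parameters \cite[Section 7.7]{Hor}. They therefore hold for every $\partial^\alpha G$ in the respective regions. Since $\tau\ge m-m_*>0$, they pass to $U-1$ and $V$.

Finally, $G\to0$ at infinity, so its negative minimum is attained on a compact set. The proof of Theorem \ref{t1}(iii) now applies without change. As $x_2,y_2\to\infty$, the right-hand side of \eqref{rect} tends to $2\ln\frac{m}{m-m_*}\neq0$, so $U\not\equiv1$.
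\end{proof}

\subsection{High-order RW solutions}

Let $N\ge2$. Choose $3N$ distinct positive numbers $k_{\mu j}$, where $1\le\mu\le N$ and $1\le j\le3$, and centres $P_1,\dots,P_N\in\R^3$. Let $f_\mu,g_\mu,G_\mu$ be the functions \eqref{fg}, \eqref{tau1} of the $\mu$-th triple, evaluated at $P-P_\mu$. Put $\tau_\mu=m_\mu+G_\mu$, and let $(U_\mu,V_\mu)$ be the corresponding fundamental solution.

Let $K_{\mu\nu}(k,l)$ be \eqref{K} with $\theta(k)$ evaluated at $P-P_\mu$ and $\theta(l)$ at $P-P_\nu$. Define a skew-symmetric $2N\times2N$ matrix by
\begin{equation}\label{Om}
\begin{aligned}
\Omega_{2\mu-1,\,2\mu}&=\tau_\mu,\\
\Omega_{2\mu-1+r,\,2\nu-1+s}&=\sum_{i,j=1}^3(2k\partial_k)^r(2l\partial_l)^sK_{\mu\nu}(k,l)\Big|_{k=k_{\mu i},\ l=k_{\nu j}},
\end{aligned}
\end{equation}
where $\mu\ne\nu$ and $r,s\in\{0,1\}$. Its entries are potentials of the seeds $f_1,g_1,\dots,f_N,g_N$. The solution of order $N$ is \eqref{UV} with $\tau=\Pf\Omega$. It is a rational function of $x,y,t$ and of finitely many sines and cosines. Set
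\[
\begin{gathered}
d_\mu=\min\tau_\mu,\qquad \sigma_\mu=(1+d_\mu+|P-P_\mu|^2)^{1/2},\\
D=\min_{\mu<\nu}\max\Big\{\tfrac12|P_\mu-P_\nu|,\ \sqrt{d_\mu d_\nu}\Big\}.
\end{gathered}
\]

\begin{theorem}\label{t3}
Fix the wave numbers.
\begin{itemize}
\item[(i)] For each $\delta>0$ there is $D_0$ with the following property. If all $d_\mu\ge\delta$ and $D\ge D_0$, the solution of order $N$ is a fully localized RW, and
\begin{equation}\label{sum}
\Big|\partial^\alpha\Big(U-1-\sum_\mu(U_\mu-1)\Big)\Big|+\Big|\partial^\alpha\Big(V-\sum_\mu V_\mu\Big)\Big|
\le\sum_{\mu<\nu}\frac{C_\alpha}{\sigma_\mu\sigma_\nu}\le\frac{C'_\alpha}D .
\end{equation}
The constants do not depend on the $P_\mu$ or the $m_\mu$. In particular $U-1$, $V$ and all their derivatives are $O(\rho^{-1})$.
\item[(ii)] Let $h_1,\dots,h_N>1$ and $0<\varepsilon<\min_\mu(h_\mu-1)$. There are $R$ and $L>2R$ such that, for any centres at mutual distances at least $L$, the $m_\mu$ can be chosen so that the solution is a fully localized RW with
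\[
\max_{|P-P_\mu|\le R}U=h_\mu\qquad(\mu=1,\dots,N),
\]
and $|U-1|+|V|<\varepsilon$ outside these $N$ balls.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{growth} and $d_\mu\ge\delta$,
\[
\tau_\mu\ge\tfrac12d_\mu+\big(\tfrac12\delta+G_\mu-\min G_\mu\big)\ge c\sigma_\mu^2,\qquad
|\partial^\alpha(1/\tau_\mu)|\le C_\alpha\sigma_\mu^{-2}.
\]
The entry in the second line of \eqref{Om}, and each of its derivatives, is bounded by $C\sigma_\mu^r\sigma_\nu^s$.

Expand the Pfaffian over the pairings of $\{1,\dots,2N\}$. The pairing $\{1,2\},\{3,4\},\dots$ contributes $\prod_\mu\tau_\mu$. For any other pairing, let $S$ be the set of $\mu$ for which $2\mu-1$ is not paired with $2\mu$. Then $|S|\ge2$, and the contribution is $\pm T\prod_{\mu\notin S}\tau_\mu$, where $T$ is a product of entries from the second line of \eqref{Om}. Each index $2\mu$ with $\mu\in S$ occurs exactly once in $T$, so $|\partial^\alpha T|\le C_\alpha\prod_{\mu\in S}\sigma_\mu$. Since $\sigma_\mu\ge1$, we get
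\[
\tau=(1+\Delta)\prod_\mu\tau_\mu,\qquad |\partial^\alpha\Delta|\le\sum_{\mu<\nu}\frac{C_\alpha}{\sigma_\mu\sigma_\nu}.
\]
Moreover $\sigma_\mu\sigma_\nu\ge\max(\sigma_\mu,\sigma_\nu)\ge\frac12|P_\mu-P_\nu|$ and $\sigma_\mu\sigma_\nu\ge\sqrt{d_\mu d_\nu}$. Thus $\sigma_\mu\sigma_\nu\ge D$.

For large $D$ we therefore have $|\Delta|\le\frac12$. Then $\tau>0$, Lemma \ref{pf} applies, and \eqref{sum} follows by differentiating $\ln(1+\Delta)$. Also $\tau/\rho^{2N}$ lies between two positive constants, so \eqref{rect} gives, at any fixed time,
\begin{equation}\label{order}
\int_0^X\!\!\int_0^X(U-1)\,dx\,dy=4N\ln X+O(1),\qquad X\to\infty .
\end{equation}
In particular $U\not\equiv1$.

(ii) By Theorem \ref{t1}(iii), choose $m_\mu^\pm$ with $\max U_\mu=h_\mu\pm\varepsilon/2$. Let $I_\mu$ be the closed interval between $m_\mu^-$ and $m_\mu^+$. Choose $R$ such that
\[
|U_\mu-1|+|V_\mu|\le\frac{\varepsilon}{4N}\qquad\text{for }m_\mu\in I_\mu,\quad |P-P_\mu|\ge R .
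\]
For $m_\mu=m_\mu^\pm$, the maximum of $U_\mu$ is then attained in the ball $\mathcal B_\mu=\{|P-P_\mu|\le R\}$.

Choose $L>2R$ so large that (i) applies on the box $\prod_\mu I_\mu$, with $C_0'/D\le\varepsilon/4$. Then $|U-U_\mu|<\varepsilon/2$ on $\mathcal B_\mu$, and $|U-1|+|V|\le\varepsilon/2$ outside the balls. So the continuous function $\max_{\mathcal B_\mu}U-h_\mu$ is negative on the face $m_\mu=m_\mu^-$ of the box and positive on the face $m_\mu=m_\mu^+$. By the Poincar\'e-Miranda theorem \cite{Kul}, $N$ continuous functions with these signs have a common zero in the box.
\end{proof}

\begin{remark}
By \eqref{order}, the order $N$ can be read off from $U$, so different orders give different solutions. The centres may coincide when the $m_\mu$ are large. By (ii), a single solution can also produce any finite sequence of rogue events of prescribed heights, provided they are far enough apart in space or in time.
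\end{remark}

\section{Optimal decay and deformed 2D RW of the 2D KdV equation}\label{s4}

On a background $\phi(y)$, the difference $u=U-\phi$ satisfies
\begin{equation}\label{u}
u_t+u_{xxx}=3\phi V_x+3(uV)_x,\qquad u_x=V_y .
\end{equation}
Multiply by $2u$ and integrate in $x$. Under the decay conditions used below the boundary terms vanish, and
\begin{equation}\label{en}
\partial_t\int u^2dx=6\phi\int uV_x\,dx+3\int V_xu^2dx .
\end{equation}
Both results of this section come from this identity.

\subsection{Optimal decay rate}

\begin{theorem}\label{t4}
Let $(U,V)$ be a smooth real solution of \eqref{kdv} on $\R^3$ such that $V$ and each derivative of $U$ are bounded. If $|U-1|\le C\rho^{-1-\varepsilon}$ for some $\varepsilon>0$, then $U\equiv1$.
\end{theorem}

\begin{proof}
Put $u=U-1$ and $\gamma=\varepsilon/2$. On each unit ball we have the interpolation inequality
\[
\|\partial^\alpha u\|_\infty\le C\|u\|_\infty^{1-|\alpha|/n}\|u\|_{C^n}^{|\alpha|/n}.
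\]
With $n$ large, it gives $\partial^\alpha u=O(\rho^{-1-\gamma})$ for $|\alpha|\le3$. Outside a compact set $U\ge\frac12$, and $3UV_x=u_t+u_{xxx}-3u_xV$. Hence $w=V_x=O(\rho^{-1-\gamma})$ as well.

For each $t$, the functions $u$ and $w$ belong to $L^2(\R^2)$ and satisfy $w_y=u_{xx}$. Their Fourier transforms in $(x,y)$ therefore satisfy $i\eta\hat w=-\xi^2\hat u$. So $\hat w\overline{\hat u}$ is purely imaginary almost everywhere. Since $u$ and $w$ are real, Plancherel's theorem gives $\iint uw\,dx\,dy=0$.

Let $E(t)=\iint u^2dx\,dy$. By \eqref{en},
\[
|E'(t)|\le C(1+|t|)^{-1-\gamma}E(t).
\]
The coefficient is integrable on $\R$, so $E(t)\le CE(t')$ for all $t$ and $t'$. But $E(t')\le C(1+|t'|)^{-2\gamma}\to0$ as $t'\to\infty$. Hence $E\equiv0$.
\end{proof}

\begin{remark}
The RWs of section \ref{s3} thus have the best possible decay exponent, and the inverse-square decay of the Peregrine soliton cannot occur. In particular, no solution has the form \eqref{UV} with a positive nonconstant polynomial $\tau$ whose top-degree part is positive definite in $(x,y,t)$. Such a solution would have $U-1=O(\rho^{-2})$, while $U\not\equiv1$ by \eqref{rect}.
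\end{remark}

\subsection{Deformed 2D RW solutions}

If $(\tilde U,\tilde V)$ solves \eqref{kdv} and $\Phi'=\phi$, then by the chain rule so does
\begin{equation}\label{def}
U=\phi(y)\,\tilde U(x,\Phi(y),t),\qquad V=\tilde V(x,\Phi(y),t).
\end{equation}
The deformed solutions of \cite{CHCH} are of this form, so their disturbance $U-\phi$ carries the factor $\phi(y)$. We keep only this feature and do not assume \eqref{def}. A smooth solution is said to be of \emph{deformed type} if
\begin{equation}\label{type}
|\partial_x^n(U-\phi)|\le\frac{C_0\,|\phi(y)|}{1+|x|+|t|},\qquad n=0,1,2,3 .
\end{equation}
The fundamental RW of \cite{CHCH} with $\Phi=\sech y$ satisfies \eqref{type}. Indeed, its tau function is quadratic in $(x,\Phi,t)$ and is at least $c(1+x^2+t^2)$.

\begin{theorem}\label{t5}
Let $\phi$ be smooth and bounded, with finitely many zeros. Equation \eqref{kdv} has a fully localized RW of deformed type on the background $\phi$ if and only if
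\begin{equation}\label{crit}
\int_{-\infty}^0|\phi|\,dy=\int_0^\infty|\phi|\,dy=\infty .
\end{equation}
In that case \eqref{def} turns every RW of Theorems \ref{t1}--\ref{t3} into such a wave.
\end{theorem}

\begin{proof}
Suppose that \eqref{crit} holds. Since $\phi$ has constant sign near each end, $|\Phi(y)|\to\infty$ as $|y|\to\infty$. Let $(\tilde U,\tilde V)$ be one of the RWs of section \ref{s3}. Its $O(\rho^{-1})$ bounds show that \eqref{def} satisfies \eqref{type} and tends to $(\phi,0)$ as $\rho\to\infty$. Also $U\not\equiv\phi$, because the nonzero analytic function $\tilde U-1$ cannot vanish on an open set.

Conversely, suppose that \eqref{crit} fails and that $(U,V)$ is a fully localized RW satisfying \eqref{type}. After applying \eqref{def} with $\Phi=-y$ if necessary, we may assume that $\phi$ is integrable at $-\infty$. Put $u=U-\phi$, and let $y_0\in[-\infty,\infty)$ be the infimum of $y$ on the set $\{u\ne0\}$. Choose a finite $y_1>y_0$ such that $\phi$ has a constant sign $\kappa=\pm1$ on $(y_0,y_1)$ and
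\[
C_0\int_{y_0}^{y_1}|\phi|\,dy\le\frac16 .
\]
Since $V\to0$ as $y\to-\infty$, we have $V=\int_{y_0}^yu_x\,dy'$. By \eqref{type},
\begin{equation}\label{small}
|V|,\ |V_x|\le\frac1{6(1+|x|+|t|)}\qquad(y_0<y\le y_1).
\end{equation}

Define the weighted energy
\[
E(t)=\int_{y_0}^{y_1}\!\!\int\frac{u^2}{|\phi|}\,dx\,dy .
\]
By \eqref{type}, $E(t)\le C/(1+|t|)$. By \eqref{u}, \eqref{type} and \eqref{small}, $|u_t|\le C|\phi|/(1+|x|+|t|)$ in the strip, so we may differentiate under the integral. In the strip,
\[
6\iint uV_x=-6\iint V_yV=-3\int V(x,y_1,t)^2dx .
\]
Hence \eqref{en} and \eqref{small} give
\[
\kappa E'(t)=-3\int V(x,y_1,t)^2dx+3\kappa\iint\frac{V_xu^2}{|\phi|}\le\frac{E(t)}{2(1+|t|)} .
\]
Put $e(t)=E(\kappa t)$. For $t_0<t$, Gronwall's inequality yields
\[
e(t)\le e(t_0)(1+|t_0|)^{1/2}(1+|t|)^{1/2}\le C\Big(\frac{1+|t|}{1+|t_0|}\Big)^{1/2}.
\]
Letting $t_0\to-\infty$ gives $E\equiv0$. So $u=0$ for $y<y_1$, which contradicts the definition of $y_0$.
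\end{proof}

\begin{remark}
Condition \eqref{crit} holds for every nonzero constant, for the kink $\tanh y$, for the algebraic soliton $(1+y^2)^{-1/2}$ and for the periodic background $2+\cos y$. It fails for $\phi=\sech y$ and for $\phi=(\sech y)'$. Thus the nondecaying part of $V$ in \cite{CHCH} is forced by the background: no nontrivial solution satisfying \eqref{type} avoids it.
\end{remark}

\section{Summary}\label{s5}

In this paper, RWs of the 2D KdV equation \eqref{kdv} have been constructed on a nonzero constant background, with both $U$ and $V$ localized in $x$, $y$ and $t$. The fundamental wave has the elementary tau function \eqref{tau1}. It can reach any height, and its amplitude decays exactly like $1/|t|$. The Pfaffian of \eqref{Om} gives waves of every order with prescribed crests, and \eqref{tau2} gives waves that are rapidly decreasing in space. The space-time decay exponent $1$ is optimal. Among bounded backgrounds with finitely many zeros, \eqref{crit} identifies those that carry fully localized RWs of deformed type.

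Two questions are left open. Theorem \ref{t4} does not exclude rational RWs with slow or anisotropic decay. Theorem \ref{t5} does not cover solutions on an integrable background that violate \eqref{type}.

\begin{thebibliography}{99}
\bibitem{AAT} N. Akhmediev, A. Ankiewicz and M. Taki, Waves that appear from nowhere and disappear without a trace, Phys. Lett. A 373 (2009) 675.
\bibitem{Per} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. B 25 (1983) 16.
\bibitem{OY} Y. Ohta and J. Yang, Rogue waves in the Davey-Stewartson I equation, Phys. Rev. E 86 (2012) 036604.
\bibitem{Guo} L. Guo, J. He, L. Wang, Y. Cheng et al., Two-dimensional rogue waves on zero background of the Davey-Stewartson II equation, arXiv:1905.11541.
\bibitem{RFH} J. Rao, A. S. Fokas and J. He, Doubly localized two-dimensional rogue waves in the Davey-Stewartson I equation, J. Nonlinear Sci. 31 (2021) 67.
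\bibitem{Ust} N. V. Ustinov, Appearing (disappearing) lumps and rogue lumps of the two-dimensional vector Yajima-Oikawa system, arXiv:1911.10583.
\bibitem{YY} B. Yang and J. Yang, Spatially-bounded rogue waves in the Davey-Stewartson I equation, arXiv:2511.16820.
\bibitem{BLMP} M. Boiti, J. Leon, M. Manna and F. Pempinelli, On the spectral transform of a Korteweg-de Vries equation in two spatial dimensions, Inverse Problems 2 (1986) 271.
\bibitem{CHCH} Y. Cao, P.-Y. Hu, Y. Cheng and J. He, Deformed two-dimensional rogue waves in the $(2+1)$-dimensional Korteweg-de Vries equation, arXiv:2012.13492.
\bibitem{GHM} L. Guo, J. He and D. Mihalache, Rational and semi-rational solutions to the asymmetric Nizhnik-Novikov-Veselov system, J. Phys. A 54 (2021) 095703.
\bibitem{TLZ} X.-Y. Tang, S.-Y. Lou and Y. Zhang, Localized excitations in $(2+1)$-dimensional systems, Phys. Rev. E 66 (2002) 046601.
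\bibitem{Zhang} J.-F. Zhang et al., Rogue waves excitation on zero-background in the $(2+1)$-dimensional KdV equation, preprint (2024).
\bibitem{KN} A. Kazeykina and R. G. Novikov, A large time asymptotics for transparent potentials for the Novikov-Veselov equation at positive energy, arXiv:1010.2897.
\bibitem{Kaz} A. Kazeykina, A large time asymptotics for the solution of the Cauchy problem for the Novikov-Veselov equation at negative energy with non-singular scattering data, arXiv:1107.1150.
\bibitem{NTT} R. G. Novikov, I. A. Taimanov and S. P. Tsarev, Two-dimensional von Neumann-Wigner potentials with a multiple positive eigenvalue, arXiv:1307.5141.
\bibitem{AN} C. Athorne and J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, Inverse Problems 7 (1991) 809.
\bibitem{Ohta} Y. Ohta, Pfaffian solutions for the Veselov-Novikov equation, J. Phys. Soc. Jpn. 61 (1992) 3928.
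\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.
\bibitem{Kul} W. Kulpa, The Poincar\'e-Miranda theorem, Amer. Math. Monthly 104 (1997) 545.
\end{thebibliography}

\end{document}
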